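\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{open}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}

\title[Immersed Klein bottles in knot complements]{Immersed Klein bottles in knot complements and singularities of nonorientable spanning surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the immersed crosscap number of a knot, which Hughes and Kim showed is equal to 1 exactly for the nontrivial $(2p,q)$-torus and cable knots. We classify the knots with immersed crosscap number 2, assuming that no hyperbolic piece of the exterior has volume less than $2\pi$. They are the band sums of two curves with even winding number on solid tori, together with one family of cables. For every knot we show that, at the cost of a universal factor in complexity, the singularities of a spanning surface can be confined to solid tori and to collars of the JSJ tori. We also show that the immersed and 4-dimensional crosscap numbers are independent, which answers a question of Hughes and Kim.
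\end{abstract}

\maketitle

\section{Introduction}

The genus of a knot $K\subset S^3$ does not drop when its Seifert surfaces are allowed to pass through themselves. This is a theorem of Gabai \cite{gabai1}, and it has no direct analogue for nonorientable surfaces. To measure the failure, Hughes and Kim \cite{HK} introduced the \emph{immersed crosscap number} $\gamma_I(K)$ of a nontrivial knot. It is the least first Betti number $b^1$ of an immersed nonorientable surface which is bounded by $K$ and is embedded near $K$. The same minimum taken over surfaces embedded in $S^3$ or in $B^4$ gives the crosscap numbers $\gamma_3(K)$ and $\gamma_4(K)$, where by convention $\gamma_4=0$ for slice knots.

Let $V\subset S^3$ be a solid torus, knotted or not. We call a simple closed curve on $\partial V$ \emph{even} if it winds $2p\neq 0$ times in the longitudinal direction. Such a curve can be arranged to meet each meridian disk in $2|p|$ equally spaced points. The diameters through these points then sweep out an immersed M\"obius band, which we call \emph{standard}. We call a knot \emph{even} if it is a nontrivial $(2p,q)$-torus knot or a $(2p,q)$-cable knot. (The first parameter of a cable is its winding number.) The main theorem of \cite{HK}, which extends work of Clark \cite{clark} on embedded bands, says that $\gamma_I(K)=1$ if and only if $K$ is even. Our main result concerns the next value.

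We say that $K$ is an \emph{even band sum} if there is an embedded pair of pants $P$ with $\partial P=K\cup b_1\cup b_2$, and solid tori $V_1$ and $V_2$ which are equal or disjoint, such that $b_i$ is an even curve on $\partial V_i$ and $P\cap(V_1\cup V_2)=b_1\cup b_2$.

\begin{thm}\label{thm:two}
Let $K$ be a nontrivial knot which is not even, and suppose that every hyperbolic piece in the JSJ decomposition of its exterior has volume at least $2\pi$. Then $\gamma_I(K)=2$ if and only if $K$ is an even band sum, or is a $(p,q)$-cable of an even knot with $q$ even.
\end{thm}

The hypothesis on volume is vacuous for iterated torus knots, and is not needed for composite knots or for the ``if'' direction. We have not been able to remove it in general. For hyperbolic knots of small volume we prove only that $\gamma_I(K)=2$ forces a non-hyperbolic surgery with even integer slope (Corollary~\ref{cor:exceptional}).

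For larger values of $\gamma_I$ we show, with no hypothesis on the knot, that the same kinds of singularities suffice up to a bounded factor.

\begin{thm}\label{thm:linear}
There is a constant $C$ such that every nontrivial knot $K$ bounds an immersed nonorientable spanning surface $S$ with $b^1(S)\leq C\gamma_I(K)$, which is embedded outside a disjoint union of
\begin{enumerate}
\item solid tori, each of which meets $S$ in a standard M\"obius band, and
\item collars of JSJ tori of the exterior of $K$.
\end{enumerate}
Moreover, for each $\epsilon>0$ there is a constant $C(\epsilon)$ such that $\gamma_3(K)\leq C(\epsilon)\gamma_I(K)$ for every hyperbolic knot with no closed geodesic shorter than $\epsilon$.
\end{thm}

Hughes and Kim showed that $\gamma_4-\gamma_I$ is unbounded above, and asked whether the same is true of $\gamma_I-\gamma_4$. In fact there is no relation between the two invariants.

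\begin{thm}\label{thm:independent}
For all $k\geq 0$ and $n\geq 1$ there is a knot $K$ with $\gamma_4(K)=k$ and $\gamma_I(K)=n$.
\end{thm}

The closest work since \cite{HK} is that of Du and Zhao \cite{DZ}, who computed the least complexity of immersed representatives of $\Z_2$-homology classes in closed Seifert fibered and Sol manifolds. The surfaces we build in Seifert pieces and thickened tori appear in their paper. Our main concern is with hyperbolic pieces. There we adapt the tower argument of Shapiro and Whitehead \cite{SW}, in the form developed by Agol, Culler and Shalen \cite{ACS} and by Guzman and Shalen \cite{GS}, and combine it with two area estimates. The first is the isoperimetric bound for a filling surface, whose closed case appears in work of Han \cite{han}. The second uses geodesics normal to the boundary, as in Basmajian \cite{basmajian}.

\section{The immersed crosscap number of a knot}\label{sec:basic}

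\subsection{Spanning surfaces}
Let $E=E(K)$ be the exterior of a nontrivial knot, and let $\alpha$ be the nonzero class in $H^1(E;\Z_2)$. We write $\Delta$ for the geometric intersection number of slopes on a torus, and $\chi_-(S)$ for the sum of $\max(0,-\chi)$ over the components of a surface $S$.

Let $c\subset\partial E$ be an essential simple closed curve. A \emph{singular spanning surface} for $c$ is a map $f:F\to E$ of a compact connected surface, which has $f^{-1}(\partial E)=\partial F$ and takes $\partial F$ homeomorphically to $c$. Such a surface is dual to $\alpha$, and $\alpha(c)=0$. Hence $c$ has slope $q/p$ with $q$ even and $p$ odd. A surface realizing $\gamma_I(K)$ gives a singular spanning surface with integral slope.

\begin{lem}\label{lem:torus}
If $u$ and $v$ are slopes on a torus $T$ with $\Delta(u,v)$ even, then $u\times\{0\}$ and $v\times\{1\}$ cobound an immersed connected surface in $T\times[0,1]$ with $\chi\geq -1$. It may be taken to be a punctured M\"obius band.
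\end{lem}

\begin{proof}
An explicit construction is given in \cite[Section 2.3]{DZ}. Alternatively, $v=u+2w$ in $\pi_1(T)$, so there is a map of a punctured M\"obius band with the required boundary. After a generic perturbation it fails to be an immersion only at the endpoints of its double arcs. These are even in number, and can be cancelled in pairs \cite{whitney}.
\end{proof}

\begin{prop}\label{prop:construct}
If $K$ is an even band sum, or is a $(p,q)$-cable of an even knot with $q$ even, then $\gamma_I(K)\leq 2$.
\end{prop}

\begin{proof}
In the first case, attach standard M\"obius bands to $P$ along $b_1$ and $b_2$. In the second, let $J$ be the companion. An annulus in the cable space joins a longitude of $K$ to the slope $q/p$ on $\partial E(J)$, and a standard M\"obius band in $E(J)$ is bounded by an even integral slope. These two slopes have even intersection number, so Lemma~\ref{lem:torus} joins them by a punctured M\"obius band.
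\end{proof}

\subsection{Connected sums}

\begin{prop}\label{prop:sums}
If $K$ is a connected sum of $n$ nontrivial knots, then $\gamma_I(K)\geq n$. Equality holds if all the summands are even.
\end{prop}

\begin{proof}
Cut $E$ along incompressible tori $T_1,\ldots,T_n$ into the exteriors of the summands and a product $B\times S^1$. Here $B$ is a planar surface with $n+1$ boundary components, and the circle factor is the meridian of $K$. Let $f:F\to E$ be a singular spanning surface for a longitude. We may assume that $f$ is transverse to the tori, and that no curve of $f^{-1}(\bigcup T_i)$ bounds a disk in $F$.

Let $F'$ be the component of $f^{-1}(B\times S^1)$ which contains $\partial F$. A longitude meets the meridian once, so $F'\to B$ has odd degree. Thus $F'$ has a boundary curve on every $T_i$, and $\chi(F)\leq\chi(F')\leq 1-n$. This gives $b^1(F)\geq n$. If the summands are even, a boundary connected sum of $n$ standard M\"obius bands attains the bound.
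\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Let $J$ be the $(2,1)$-cable of a nontrivial slice knot, so that $J$ is both slice and even. Let $K_0=J$, and for $k\geq 1$ let $K_k$ be the even torus knot $T(2k+2,2k+1)$. Batson \cite{batson} showed that $\gamma_4(K_k)=k$ for $k\geq 1$. The sum of $K_k$ with $n-1$ copies of $J$ is concordant to $K_k$, so it has $\gamma_4=k$. It has $\gamma_I=n$ by Proposition~\ref{prop:sums}.
\end{proof}

Theorems~\ref{thm:two} and~\ref{thm:linear} leave open the following exact statement.

\begin{open}
Is $\gamma_I(K)$ realized, for every hyperbolic knot $K$, by an embedded surface with standard M\"obius bands attached? Is this at least true whenever $\gamma_I(K)=2$?
\end{open}

\section{Essential Klein bottles}\label{sec:essential}

\subsection{Essential maps}
We use the following facts about the JSJ decomposition of $E$, for which see \cite{budney,JS}. Each piece is hyperbolic, a torus knot exterior, a cable space, or a composing space. Each JSJ torus bounds the exterior of a companion knot, and if it lies between two Seifert pieces then their fibers have different slopes on it. In a Seifert piece the regular fiber $h$ is central, and the base orbifold is planar and hyperbolic.

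We call the piece containing $\partial E$ the \emph{outer piece}, and its other boundary components the \emph{inner tori}. If the outer piece is Seifert fibered, then $h$ is the meridian for a composite knot, and has slope $pq$ for a $(p,q)$-torus or cable knot. A knot is even exactly when its outer piece has an exceptional fiber of even order.

In the next lemma $G$ is a compact manifold of dimension 2 or 3, and $\partial_0G\subset\partial G$ is such that $G\setminus\partial_0G$ is a finite volume hyperbolic manifold with totally geodesic, possibly empty, boundary. We call a map $(F_0,\partial F_0)\to(G,\partial_0G)$ \emph{essential} if it is not homotopic into $\partial_0G$ relative to $\partial F_0$. We use the same term for maps into a JSJ piece and its boundary.

\begin{lem}\label{lem:straight}
Let $F_0$ be a connected surface with boundary and with $\chi(F_0)\in\{0,-1\}$. Suppose that $f:(F_0,\partial F_0)\to(G,\partial_0G)$ is essential, and that no essential simple closed curve in $F_0$ has null-homotopic image. Then $f_*\pi_1(F_0)$ is nonabelian and $\chi(F_0)=-1$. Furthermore, the interior of $F_0$ can be properly homotoped to a union of two geodesic ideal triangles.
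\end{lem}

\begin{proof}
Each boundary line of the universal cover of $F_0$ determines a parabolic fixed point, and $f$ is inessential exactly when these points all coincide. A nontrivial element fixing such a point is parabolic, and commuting parabolics have the same fixed point. Hence $f_*\pi_1(F_0)$ is nonabelian, and $\chi(F_0)=-1$.

Choose an ideal triangulation of $F_0$, which has two triangles. Suppose that the two ends of a lifted edge determine the same point. Cutting along this edge leaves annuli or M\"obius bands whose cores have nontrivial image. For each of them the points again coincide, and so $f$ is inessential. Thus every edge has distinct endpoints, and the triangles can be straightened.
\end{proof}

\begin{lem}\label{lem:annuli}
Suppose that an annulus or M\"obius band has an essential, $\pi_1$-injective map to a JSJ piece $X$. Then $X$ is Seifert fibered and the boundary curves are powers of $h$. In the case of a M\"obius band, $X$ has an exceptional fiber of even order.
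\end{lem}

\begin{proof}
By Lemma~\ref{lem:straight}, $X$ is not hyperbolic. The same fixed point argument in the base orbifold shows that the boundary curves project trivially. The core of an essential M\"obius band is not a power of $h$, so it projects to an element of order 2.
\end{proof}

Now let $f:(F,\partial F)\to(E,\partial E)$ be a map under which no essential two-sided simple closed curve is null-homotopic. We say that $f$ is in \emph{minimal position} if it is transverse to the JSJ tori, and their preimage has the fewest possible components among maps homotopic to $f$ relative to $\partial F$. The preimage cuts $F$ into \emph{pieces}, none of which is a disk. If there is more than one piece, then every piece with $\chi=0$ is essential. Since fibers do not match across a JSJ torus, Lemma~\ref{lem:annuli} shows that \emph{no two pieces with $\chi=0$ are adjacent}.

In particular, a $\pi_1$-injective annulus or M\"obius band with boundary on $\partial E$ can be pushed into the outer piece. This gives the following well-known facts.

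\begin{cor}\label{cor:peripheral}
Let $\Pi=\pi_1(\partial E)\subset\pi_1(E)$.
\begin{enumerate}
\item If an element of $\Pi$ is a square in $\pi_1(E)$ but not in $\Pi$, then $K$ is even and the element is a power of $h$.
\item Elements of $\Pi$ which are conjugate in $\pi_1(E)$ are equal.
\item If the outer piece is hyperbolic, then every nontrivial element of $\Pi$ has centralizer $\Pi$.
\end{enumerate}
\end{cor}

\subsection{Klein maps and towers}
Until Section~\ref{sec:linear}, $F$ denotes a once-punctured Klein bottle. Let $Z$ be a compact, orientable, irreducible 3-manifold, and let $c\subset\partial Z$ be a simple closed curve which is not a square in $\pi_1(Z)$. In particular $c$ is nontrivial. A \emph{Klein map} for $c$ is a map $f:F\to Z$ which has $f^{-1}(\partial Z)=\partial F$ and takes $\partial F$ homeomorphically to $c$.

The boundary of $F$ can be written in $\pi_1(F)$ both as $a^2b^2$ and as $g\cdot tgt^{-1}$. Up to homeomorphism, an essential simple closed curve in $F$ is $a$, $a^2$, $g$, or the boundary. If any of these had null-homotopic image, then $c$ would be a square. Hence \emph{a Klein map kills no essential simple closed curve}. Note also that cutting $F$ along essential two-sided curves leaves annuli, M\"obius bands, and exactly one piece $F_0$ with $\chi(F_0)=-1$. This piece is a pair of pants, a punctured M\"obius band, or a punctured Klein bottle.

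A \emph{carrier} is a compact connected 3-dimensional submanifold $W\subset Z$ which meets $\partial Z$ in an annular neighborhood of $c$ and contains a Klein map for $c$.

Compressing the frontier of a carrier produces another carrier. This is clear if the compressing disk $D$ lies outside $W$. If $D$ lies in $W$, then the curves of $f^{-1}(D)$ bound disks in $F$. We redefine $f$ on these disks so that it misses $D$, cut $W$ along $D$, and keep the component containing $c$. Any sphere in the frontier bounds a ball which we can add to $W$. None of these operations increases $\chi_-(\partial W)$.

The next proposition is a relative version of the tower arguments in \cite{ACS,GS}.

\begin{prop}\label{prop:tower}
If $c$ has a Klein map in $Z$, then $Z$ contains a carrier $W$ with $\chi_-(\partial W)\leq 2$.
\end{prop}

\begin{proof}
Regard $f$ as a simplicial map onto its image. We induct on the number of simplices of $F$ minus the number of simplices of $f(F)$. Take a regular neighborhood of $f(F)$, and add to it the balls in $Z$ bounded by its essential spheres until it is irreducible. The result is a carrier $N$ for which $\pi_1(f(F))\to\pi_1(N)$ is onto. If $H_1(F;\Z_2)\to H_1(N;\Z_2)$ is onto, then $\partial N$ has total genus at most 2, and we take $W=N$.

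Otherwise $f$ lifts to a connected double cover $\widetilde N$, with deck transformation $\tau$. This cover is irreducible \cite{MSY}. It is also connected over $f(F)$, so the image of the lift has more simplices than $f(F)$. By induction $\widetilde N$ contains a carrier $\widetilde W$ with $\chi_-(\partial\widetilde W)\leq 2$. We may assume that its frontier $S$ is incompressible and contains no spheres, and that $\widetilde W\cap\partial\widetilde N$ is disjoint from its translate. Isotope $\widetilde W$, fixing it near $\partial \widetilde N$, so that $S$ and $\tau S$ meet transversely in as few curves as possible.

We claim that none of these curves bounds a disk in $S$ or in $\tau S$. If one does, then by incompressibility we can find a curve $\delta$ which bounds a disk $D'\subset S$, and a disk $D\subset\tau S$ whose interior misses $S$. If $\tau\delta=\delta$, then $D\cup\tau D$ is an invariant sphere. It bounds an invariant ball, in which $\tau$ has a fixed point, and this is impossible. Thus $\tau\delta\neq\delta$, and $D$ is disjoint from $\tau D$. Replace $D'$ by a copy of $D$ pushed off $\tau S$. The new surface is isotopic to $S$ and meets its translate in fewer curves, which proves the claim.

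Let $W\subset N$ be the image of $\widetilde W$. Its preimage is $\widetilde W\cup\tau\widetilde W$, so $W$ is a carrier. Its frontier is obtained by gluing together, along circles, the pieces of $S$ which lie outside $\tau\widetilde W$. By the claim, every piece of $S$ cut along $\tau S$ has $\chi\leq 0$. Therefore $\chi_-(\partial W)\leq-\chi(S)\leq 2$.
\end{proof}

\section{Immersed crosscap number 2 knots}\label{sec:two}

In order to handle cables we must allow non-integral slopes. In the next two subsections $E$ is the exterior of a nontrivial knot $J$ which is not even, $X$ is its outer piece, and $c\subset\partial E$ is an essential simple closed curve which has a Klein map $f$. By Corollary~\ref{cor:peripheral}, $c$ is not a square. We say that $c$ is an \emph{even band sum in $E$} if it satisfies the definition in the introduction with $P$, $V_1$ and $V_2$ contained in $E$.

\subsection{Hyperbolic outer pieces}

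\begin{prop}\label{prop:hyperbolic}
If $X$ is hyperbolic and $\vol(X)\geq 2\pi$, then $c$ is an even band sum in $E$.
\end{prop}

We prove this through a sequence of lemmas. Call a connected subset of $E$, or a map to $E$, \emph{large} if the image of its fundamental group contains a nonabelian subgroup which is conjugate into $\pi_1(X)$.

A torus $T$ in the interior of $E$ bounds a region $V$ of one of the following kinds:
\begin{enumerate}
\item a collar of $\partial E$;
\item a solid torus;
\item a region contained in a ball;
\item the exterior of a nontrivial knot, which has essential boundary and can be isotoped off $X$.
\end{enumerate}
In the last case $\pi_1(V)$ meets each conjugate of $\pi_1(X)$ inside a conjugate of $\pi_1(T)$. So $V$ is never large, and we call it the \emph{small side} of $T$. This also applies to a torus which meets $\partial E$ in an annulus, after pushing it into the interior. In particular, \emph{no sphere or torus separates two large sets}.

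\begin{lem}\label{lem:volume}
Every Klein map for $c$ is large, and some Klein map for $c$ is disjoint from a large connected finite graph $\Theta\subset\operatorname{int}E$.
\end{lem}

\begin{proof}
Put a Klein map $f$ in minimal position. By Lemma~\ref{lem:annuli} we have $f^{-1}(X)=F_0$. This piece is essential, since otherwise $F_0=F$ and $c$ would be a square. By Lemma~\ref{lem:straight}, $f$ is large, and $F_0$ can be straightened to have image $\Phi\subset\operatorname{int}X$ with $\area(\Phi)\leq 2\pi$.

Suppose that every component $U$ of $\operatorname{int}X\setminus\Phi$ has abelian image in $\pi_1(X)$. The image of $\pi_1(U)$ then fixes a point at infinity. The unit vector field on $\mathbb{H}^3$ directed away from this point descends to a field $v_U$ on $U$, with divergence 2. Truncate the cusps of $X$, apply the divergence theorem in each $U$, and let the area of the truncating tori tend to zero. We find that $2\vol(X)$ is the total flux of the fields $v_U$ through the two sides of $\Phi$. Almost everywhere on $\Phi$ these fields fail to be normal, so
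\[
2\vol(X)<2\area(\Phi)\leq 4\pi,
\]
contrary to hypothesis. Hence some $U$ contains a large connected finite graph $\Theta$. Cut off the cusps of $F_0$ beyond $\Theta$ and reattach the rest of $F$. This gives the required map.
\end{proof}

This is the only use of the hypothesis on volume. Let $Z$ be the complement in $E$ of an open regular neighborhood of $\Theta$. It is irreducible, since $\Theta$ does not lie in a ball. An \emph{enclosure} is a compact connected submanifold $W\subset Z$ with the following properties:
\begin{enumerate}
\item $W$ contains a Klein map for $c$, and $\chi_-(\partial W)\leq 2$;
\item $E\setminus W$ is connected;
\item $W\cap\partial E$ is either an annular neighborhood of $c$ or all of $\partial E$.
\end{enumerate}
A carrier with $\chi_-(\partial W)\leq 2$ becomes an enclosure when we add all the components of its complement in $E$ other than the one containing $\Theta$. So enclosures exist, by Proposition~\ref{prop:tower}.

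Let $\Sigma$ denote the frontier of an enclosure $W$ in $E$. By property (2), $\Sigma$ lies in a single component of $\partial W$. This component separates two large sets, so it has genus exactly 2, and $\chi(W)=-1$. Moreover $\Sigma$ is incompressible in $Z$, because after a compression some torus or sphere would separate a Klein map from $\Theta$. Finally, $W$ is irreducible, since a ball in $E$ with boundary in $W$ cannot contain $\Theta$.

Call an arc in $W$ with endpoints on $\Sigma$ \emph{essential} if it is not homotopic into $\Sigma$ relative to its endpoints.

\begin{lem}\label{lem:minimal}
There is an enclosure in which every essential arc meets every Klein map for $c$.
\end{lem}

\begin{proof}
Suppose not. Given an enclosure $W_i$ with frontier $\Sigma_i$, choose an essential arc $e_i$ which misses a Klein map in $W_i$. Removing a neighborhood of $e_i$ from $W_i$ leaves an irreducible manifold, to which we apply Proposition~\ref{prop:tower}. We obtain an enclosure $W_{i+1}\subset W_i\setminus e_i$ whose frontier is disjoint from $\Sigma_i$.

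The surfaces $\Sigma_0,\Sigma_1,\ldots$ are disjoint and incompressible in $Z$. They are also boundary incompressible, since their components have negative Euler characteristic and their boundaries lie in a torus. By Haken's finiteness theorem \cite[III.20]{jaco}, the number of non-product regions of $Z$ cut along $\Sigma_0\cup\dots\cup\Sigma_m$ is bounded independently of $m$.

For $i<m$ the arcs $e_i$ lie in distinct regions, so one of them lies in a product region. Since $e_i$ is essential, it must join the two ends of this product. Both ends then lie in $\Sigma_i$, so the region is all of $W_i$. This is absurd, as $W_i$ contains $W_{i+1}$.
\end{proof}

Fix such an enclosure $W$. We apply the JSJ decomposition and Thurston's hyperbolization theorem to the pair $(W,\Sigma)$, or equivalently to the double of $W$ along $\Sigma$; see \cite{JS,morgan}. This cuts $W$ along incompressible tori and essential annuli with boundary in $\Sigma$. Since $\chi(W)=-1$, one piece $G$ has $\chi(G)=-1$ and all the others have $\chi=0$. Let $\partial_0G$ be the closure of $\partial G\setminus\Sigma$. There are two possibilities. Either $G$ is an $I$-bundle with vertical boundary $\partial_0G$, or $G\setminus\partial_0G$ is a finite volume hyperbolic manifold with totally geodesic boundary $G\cap\Sigma$.

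Each component $Q$ of the closure of $W\setminus G$ is bounded by tori. Let $T_Q$ be the one which separates $Q$ from $\Theta$, and let $V_Q$ be its small side. Then $Q\subset V_Q$, while $G$ meets $\Sigma$ and so lies on the side of $\Theta$. It follows that the regions $V_Q$ are disjoint from each other and from the interior of $G$.

Choose a Klein map $f$ in $W$ which meets the frontier of $G$ in $W$ transversely, in as few curves as possible. We apply Lemma~\ref{lem:straight} to $G$, or to its base if $G$ is an $I$-bundle. It shows that a component of $f^{-1}(G)$ with $\chi=0$ is inessential, and so could be pushed out of $G$. Since $f$ is large, it cannot be pushed entirely into one of the regions $V_Q$. Hence $f^{-1}(G)$ is a single essential piece $F_0$ with $\chi(F_0)=-1$.

\begin{lem}\label{lem:bundle}
The piece $G$ is an $I$-bundle.
\end{lem}

\begin{proof}
Suppose that $G$ is hyperbolic. Its geodesic boundary $R$ has $\chi(R)=-2$, and hence has area $4\pi$. Straighten $F_0$ to have image $\Phi$ with $\area(\Phi)\leq 2\pi$.

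An arc in $G$ which is not homotopic into $R$ is essential in $W$. Indeed, its double is a nontrivial loop in the double of $G$, which is $\pi_1$-injective in the double of $W$. Every such arc must meet $\Phi$. Otherwise we could cut off the cusps of $F_0$ beyond the arc, and obtain a Klein map contradicting Lemma~\ref{lem:minimal}.

The limit set of $G$ has measure zero, so for almost every $x\in R$ the inward normal geodesic from $x$ returns to $R$. It is then an arc of the above kind, and so it has a first point $y(x)$ on $\Phi$. After discarding a set of measure zero, we may assume that $\Phi$ is a single totally geodesic sheet near $y(x)$, and that the geodesic is transverse to it. If $y(x)=x$, we regard the geodesic as arriving on the outer side of $\Phi$.

Two of these geodesics cannot arrive at the same point on the same side. If they did, their union could be pushed off $\Phi$. The resulting arc is not homotopic into $R$, since there is only one perpendicular from a point to a plane.

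Thus $x\mapsto y(x)$ is an injection into the two sides of $\Phi$. Its inverse is locally a nearest point projection to a plane, and has Jacobian at most $\cosh^{-2}d$, where $d$ is the length of the geodesic. At each point of $\Phi$, at most one side can have $d=0$. We conclude that
\[
4\pi=\area(R)<2\area(\Phi)\leq 4\pi,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyperbolic}]
Let $B$ be the zero section of $G$, so that $\chi(B)=-1$. If $c$ does not lie in $G$, then it lies in one of the regions $V_Q$, which we denote by $V_0$. In that case the piece of $F$ containing $\partial F$ is an annulus, and its other boundary curve lies on the torus $T_0$ bounding $V_0$. By Corollary~\ref{cor:peripheral}(3) the image of $\pi_1(T_0)$ is peripheral, so $T_0$ is not essential. Hence $V_0$ is either a collar of $\partial E$, or a solid torus which meets $\partial E$ in an annulus and whose fundamental group is generated by $c$.

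We first show that $F_0\to B$ has odd degree. This is clear if $c\subset G$. Otherwise, the curves of $\partial F_0$ on $T_0$ sum to the nonzero class $[c]$ in $H_1(V_0;\Z_2)$, so some component of $\partial B$ is covered an odd number of times. Now give $B$ a hyperbolic structure of area $2\pi$ and straighten $F_0$. The two ideal triangles cover $B$, and have total area $2\pi$. They therefore cover almost every point exactly once, and the straightened map is a homeomorphism. So we may assume that $f$ embeds $F_0$ as $B$.

Suppose that $V_0$ is present. The curves of $\partial B$ on $T_0$ are all parallel to $c$, and can be joined to $\partial E$ by disjoint annuli in $V_0$. None of them bounds a M\"obius band, since $c$ is not a square. So there are either one or three such curves. If there were three, then surgery on $J$ along $c$ would contain a sphere meeting the surgery core three times. This sphere would be nonseparating, which is impossible for a nontrivial knot by Gabai \cite{gabai3}. Hence there is only one, and we extend $B$ to $c$ by an embedded annulus.

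Each remaining piece $A$ of $F$ maps into some $V=V_Q$ which does not contain $c$. The curves of $\partial A$ are nontrivial in $E$, so $V$ is a solid torus or a nontrivial knot exterior.

Suppose that $A$ is an annulus, and orient its boundary curves so that $A$ is a homotopy between them. They are then homotopic in $\partial V$. In a solid torus this holds because they are disjoint and nontrivial, and in a knot exterior it follows from Corollary~\ref{cor:peripheral}(2). So we can replace $A$ by an embedded annulus in $\partial V$, and obtain an embedded punctured Klein bottle.

Suppose instead that $A$ is a M\"obius band. If $V$ is a solid torus, then $\partial A$ is an even curve. If $V$ is a knot exterior, then by Corollary~\ref{cor:peripheral}(1) the knot is even and $\partial A$ is a fiber of its outer piece. A vertical annulus then joins $\partial A$ to an even curve on a neighborhood of the exceptional fiber of even order. If two M\"obius bands lie in $V$, the two annuli can be chosen disjoint.

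We now have an embedded copy of $F$ with at most two M\"obius bands removed, whose boundary consists of $c$ and of even curves. If fewer than two were removed, we delete thin solid torus neighborhoods of one-sided curves in this surface. Each deletion adds a boundary curve of winding number 2, and we arrive at the required pair of pants.
\end{proof}

\subsection{Seifert fibered outer pieces}
Let $Y$ be the result of surgery on $J$ along $c$. Capping off $f$ with a meridian disk gives a map $\hat f$ of a closed Klein bottle to $Y$. It meets the surgery core once, so it is nonzero in $H_2(Y;\Z_2)$. The next lemma and its corollary make no assumption on $X$.

\begin{lem}\label{lem:filling}
If $Y$ is aspherical, then $\hat f$ is $\pi_1$-injective.
\end{lem}

\begin{proof}
The group $\pi_1(Y)$ is torsion-free, and a torsion-free proper quotient of the Klein bottle group is cyclic. So if $\hat f$ were not $\pi_1$-injective, it would factor up to homotopy through a circle, and would be null-homologous.
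\end{proof}

\begin{cor}\label{cor:exceptional}
If $K$ is a hyperbolic knot with $\gamma_I(K)=2$, then some even integral surgery on $K$ is not hyperbolic.
\end{cor}

For the rest of this subsection suppose that $X$ is Seifert fibered, and put $f$ in minimal position. Since $J$ is not even, it has odd winding number in the solid torus bounded by each inner torus. Hence $c$ is nonzero in the $\Z_2$-homology of each of these solid tori.

\begin{lem}\label{lem:companions}
If $F_0$ lies in $X$, then each inner torus $T$ contains the boundary of a M\"obius band piece of $F$, and bounds the exterior of an even knot. In particular there are at most two inner tori. All the curves of $F$ on $T$ are powers of the fiber $u$ of the piece on the far side of $T$.
\end{lem}

\begin{proof}
The pieces beyond $T$ are essential annuli and M\"obius bands, so the last statement follows from Lemma~\ref{lem:annuli}. The part of $F$ in the solid torus bounded by $T$ shows that the curves on $T$ have nonzero sum modulo 2. The two ends of an annulus cancel, so there is a M\"obius band beyond $T$, and the companion is even. Finally, $F$ contains at most two disjoint M\"obius bands.
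\end{proof}

When $\alpha(h)\neq 0$ we can build surfaces in $X$ as follows. Remove fibered neighborhoods of the exceptional fibers, leaving the product of a planar surface and a circle. On all but one of the boundary tori, choose a curve which meets $h$ once and on which $\alpha$ vanishes. This is possible because adding $h$ changes the value of $\alpha$. These curves extend to a section, and $\alpha$ vanishes on its last boundary curve as well. We call this an \emph{even section}.

Its boundary curve around an exceptional fiber is an even curve. Indeed, $\alpha$ is nonzero on that fiber, so the winding number is even. It is not zero, since the meridian of the neighborhood meets $h$ more than once.

\begin{prop}\label{prop:seifert}
Suppose that $c$ does not have the slope of $h$. Then $\Delta(c,h)=1$, and either $c$ is an even band sum in $E$, or $c$ is integral and $J$ is a connected sum of two even knots.
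\end{prop}

\begin{proof}
Suppose that $n=\Delta(c,h)\geq 2$. The filled piece $\hat X\subset Y$ is Seifert fibered, with a new exceptional fiber of order $n$.

If $J=T(r,s)$, then $r$ and $s$ are odd, and so is $n$, since $c$ has even numerator and odd denominator. The base orbifold $S^2(|r|,|s|,n)$ is then hyperbolic, and its fundamental group has no 2-torsion. A Klein bottle subgroup of $\pi_1(Y)$ would project to a cyclic group, and so would be abelian. This contradicts Lemma~\ref{lem:filling}.

If $J$ is not a torus knot, then $Y$ is Haken and has the same JSJ tori as $E$. By Lemma~\ref{lem:filling}, the image of $\hat f_*$ has a subgroup $\Z^2$ of index 2. This subgroup fixes a vertex of the JSJ tree, and therefore so does the whole image. Thus $\hat f$ is homotopic into a single piece. It meets the surgery core an odd number of times, so this piece is $\hat X$, and $c$ is zero in $H_1(X;\Z_2)$. But $c$ is nonzero modulo 2 in a solid torus containing $X$. We conclude that $n=1$, and hence that $\alpha(h)\neq 0$.

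If $J$ is a torus knot, an even section with boundary curve $c$ is the required pair of pants. Otherwise, Lemma~\ref{lem:annuli} shows that the piece containing $\partial F$ is not an annulus. So it is $F_0$, and Lemma~\ref{lem:companions} applies. If $X$ is a composing space, then $h$ is the meridian, so $c$ is integral and $J$ is a sum of two even knots.

Suppose finally that $X$ is a cable space with winding number $p$, and let $d=\Delta(u,h)$. We have
\[
\pi_1(X)/\langle h\rangle=\langle x\mid x^p\rangle*\langle y\rangle,
\]
where $c$ maps to a conjugate of $(xy)^{\pm1}$ and $u$ maps to $y^{\pm d}$. The surface $F_0$ is a pair of pants or a punctured M\"obius band, and its boundary curves other than $c$ are powers of $u$. So $xy$ becomes a square, possibly trivial, once we kill $y^d$. If $d\neq 1$, then $xy$ has cyclically reduced length 2 in the resulting free product, and is not a square. Hence $d=1$.

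Since $u$ bounds a M\"obius band we have $\alpha(u)=0$. There is thus an even section with boundary curves $c$ and $u$, and it is a pair of pants. Extend it from $u$ by a vertical annulus, ending on a neighborhood of the exceptional fiber of even order in the companion exterior. This shows that $c$ is an even band sum in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $K$ is not even, $\gamma_I(K)\geq 2$ by \cite{HK}. Proposition~\ref{prop:construct} therefore gives one direction.

Conversely, let $f$ be a Klein map for a longitude $c$ of $K$, and let $X$ be the outer piece. A connected sum of two even knots is an even band sum. So Propositions~\ref{prop:hyperbolic} and~\ref{prop:seifert} finish the proof unless $X$ is Seifert fibered and $c=h$. In that case $h$ is an even integral slope. As $K$ is not even, it must be a $(p,q)$-cable of a knot $J$ with $p$ odd and $q$ even. If $J$ is even we are done, so assume that it is not.

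Put $f$ in minimal position. By Lemma~\ref{lem:companions}, $F_0$ does not lie in $X$. The piece containing $\partial F$ is thus an annulus, which ends in a curve homotopic to $h$ on $\partial E(J)$. By Lemma~\ref{lem:annuli} there is no M\"obius band piece in $X$. Any other annulus piece in $X$ has the same power of $h$ at both ends, and can be replaced by an annulus in $\partial E(J)$. We obtain a Klein map in $E(J)$ for the slope $q/p$ of $h$.

This slope is neither integral nor meridional, so it is not the fiber of the outer piece of $E(J)$. By Propositions~\ref{prop:hyperbolic} and~\ref{prop:seifert} it is an even band sum in $E(J)$. Extending the pair of pants by a vertical annulus in $X$ shows that $K$ is an even band sum.
\end{proof}

Proposition~\ref{prop:seifert} makes no use of volume. Together with even sections and Proposition~\ref{prop:sums}, it gives the following.

\begin{cor}
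A nontrivial torus knot $T(p,q)$ with $p$ and $q$ odd has $\gamma_I=2$. A composite knot has $\gamma_I=2$ if and only if it is a connected sum of two even knots.
\end{cor}

\section{Spanning surfaces of higher complexity}\label{sec:linear}

Fix a Margulis constant $\epsilon_0$. Let $\epsilon>0$ be small enough that the $\epsilon_0$-Margulis tube around any geodesic of length less than $\epsilon$ has radius at least 3; see \cite{meyerhoff}. In this section $C$ denotes various constants which depend only on $\epsilon$.

Let $K$ be a nontrivial knot, and let $n=\gamma_I(K)$. Choose a singular spanning surface $f:F\to E$ for a longitude, orientable or not, with $\chi(F)$ as large as possible. Then $-\chi(F)\leq n-1$. No essential two-sided simple closed curve in $F$ is null-homotopic, since we could otherwise compress $F$. So we may put $f$ in minimal position. Call a JSJ torus, or $\partial E$, \emph{odd} if $\alpha$ is nonzero on it.

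\begin{lem}\label{lem:thick}
Let $X$ be a hyperbolic piece of $E$, and let $m=-\chi(f^{-1}(X))$. There is a proper surface $S_X$ in $X$ with $\chi_-(S_X)\leq Cm$, which is embedded apart from standard M\"obius bands around geodesics of length less than $\epsilon$. Its boundary consists of one essential curve on each odd torus of $\partial X$, and $\alpha$ vanishes on these curves. If $X$ is the outer piece, the curve on $\partial E$ is a longitude.
\end{lem}

\begin{proof}
Consider the $\epsilon_0$-Margulis cusps of $X$, and the Margulis tubes whose cores are shorter than $\epsilon$. Let $\rho$ be the distance into these regions from their boundaries, and let $X_t$ be the compact manifold obtained by deleting the set where $\rho>t$. The Hessian of $\rho$ is bounded where $0\leq\rho\leq 2$. Every point of $X_1$ is the center of an embedded ball in $X_2$ whose radius depends only on $\epsilon$.

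Straightening an ideal triangulation of $f^{-1}(X)$ gives a $\Z_2$-cycle dual to $\alpha$, with area at most $2\pi m$. Let $S$ have least area among the relative $\Z_2$-cycles in $(X_2,\partial X_2)$ dual to $\alpha$. Such a cycle exists, and is a smooth embedded surface in the interior of $X_2$ \cite{fleming,federer}. Inside an embedded ball it is two-sided and stable. By Schoen's estimate \cite{schoen}, its second fundamental form is therefore bounded by $C$ on $X_1$.

It follows that the Gaussian curvature of $S\cap X_1$ is bounded by $C$. It also follows that the regular level curves of $\rho|_S$ there have geodesic curvature $|k_g|\leq C/|\nabla(\rho|_S)|$. By the coarea formula, there is a regular value $t\in(0,1)$ such that $S_t=S\cap X_t$ satisfies
\[
\int_{\partial S_t}(1+|k_g|)\,ds\leq C\area(S)\leq Cm.
\]
Applying the Gauss--Bonnet theorem to each component gives $\chi_-(S_t)\leq Cm$.

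Just outside $X_t$, cap off the inessential curves of $\partial S_t$ with disks, and join the essential curves in adjacent pairs by annuli. At most one curve remains on each torus. One remains exactly when $\alpha$ is nonzero on that torus, and this curve is dual to $\alpha$ there, so $\alpha$ vanishes on it. Since $\alpha$ vanishes on the meridian of a tube, a curve which remains on a tube has even winding number. We cap it with a meridian disk or with a standard M\"obius band. None of these steps increases $\chi_-$.

Suppose now that $X$ is the outer piece, and let $q/p$ be the slope of the curve on $\partial E$, with $p>0$. Filling $X$ along the meridian $\mu$ gives either $S^3$ or a manifold with compressible boundary. By the 6-theorem \cite{agol,lackenby}, $\mu$ has length at most 6 on the maximal cusp torus, where every essential curve has length at least 1. So on the flat torus $\rho=t$, the meridian is at most 6 times as long as the shortest curve. The length of that shortest curve is bounded above and below in terms of $\epsilon_0$. Our curve has length at most $Cm$, and hence $p=\Delta(q/p,\mu)\leq Cm$.

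If $p>1$, then there is a slope $q'/p'$ with $0<p'<p$ and $\Delta(q/p,q'/p')=2$. These two slopes cobound an embedded punctured M\"obius band in a collar of $\partial E$ \cite{BW}. Attaching fewer than $p$ such bands makes the boundary a longitude.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $f$ is dual to $\alpha$, every odd JSJ torus contains a curve of $F$. This curve is adjacent to a piece of $F$ with negative Euler characteristic. A piece with $\chi=-k<0$ has at most $3k$ boundary curves, so there are at most $3(n-1)$ odd JSJ tori.

The JSJ pieces on which $\alpha$ is nonzero are the outer pieces of $E$ and of the companion exteriors bounded by odd tori. In each of these pieces $X$ we choose a surface $S_X$ with one boundary curve on each odd torus of $\partial X$, and with no other boundary.
\begin{enumerate}
\item If $X$ is hyperbolic, we use Lemma~\ref{lem:thick}.
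\item If $X$ is the outer piece of an even knot, we use the standard M\"obius band bounded by a fiber. The inner torus, if there is one, is not odd.
\item If $X$ is the cable space of a $(p,q)$-cable with $p$ odd and $q$ even, we use a vertical annulus.
\item In the remaining cases $\alpha(h)\neq 0$. We use an even section with integral slope on the outer torus, together with standard M\"obius bands around the exceptional fibers. Here $\chi_-(S_X)$ is at most one more than the number of inner tori, all of which are odd.
\end{enumerate}

On an odd JSJ torus, the curves from the two sides both lie in the kernel of $\alpha$, so they have even intersection number. We join them in a collar using Lemma~\ref{lem:torus}. The resulting surface is bounded by a longitude of $K$, and has $\chi_-\leq Cn$. Keep the component with boundary, and add a small embedded crosscap along its boundary if it is orientable. Fixing one value of $\epsilon$ gives the first statement.

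If $K$ is hyperbolic and has no closed geodesic shorter than $\epsilon$, then there are no JSJ tori and no tubes, so the surface is embedded. This gives the second statement for all small $\epsilon$, and hence for all $\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000), 431--449.

\bibitem{ACS} I. Agol, M. Culler and P. B. Shalen, \emph{Singular surfaces, mod 2 homology, and hyperbolic volume, I}, Trans. Amer. Math. Soc. 362 (2010), 3463--3498.

\bibitem{basmajian} A. Basmajian, \emph{The orthogonal spectrum of a hyperbolic manifold}, Amer. J. Math. 115 (1993), 1139--1159.

\bibitem{batson} J. Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. 21 (2014), 423--436.

\bibitem{BW} G. E. Bredon and J. W. Wood, \emph{Non-orientable surfaces in orientable 3-manifolds}, Invent. Math. 7 (1969), 83--110.

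\bibitem{budney} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006), 319--359.

\bibitem{clark} B. E. Clark, \emph{Crosscaps and knots}, Internat. J. Math. Math. Sci. 1 (1978), 113--124.

\bibitem{DZ} X. Du and X. Zhao, \emph{Immersed surfaces of minimal genus representing mod 2 homology classes of non-hyperbolic geometric closed 3-manifolds}, arXiv:2611.38366.

\bibitem{federer} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.

\bibitem{fleming} W. H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. 121 (1966), 160--186.

\bibitem{gabai1} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983), 445--503.

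\bibitem{gabai3} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{GS} R. K. Guzman and P. B. Shalen, \emph{Actualizing subgroups of 3-manifold groups in homologically small submanifolds}, arXiv:2502.07122.

\bibitem{han} X. H. Han, \emph{Nearly geodesic surfaces are filling}, arXiv:2502.01134.

\bibitem{HK} M. C. Hughes and S. Kim, \emph{Immersed M\"obius bands in knot complements}, Algebr. Geom. Topol. 20 (2020), 1059--1072; arXiv:1801.00320.

\bibitem{jaco} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics 43, Amer. Math. Soc., 1980.

\bibitem{JS} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no.~220.

\bibitem{lackenby} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000), 243--282.

\bibitem{MSY} W. Meeks, L. Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. 116 (1982), 621--659.

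\bibitem{meyerhoff} R. Meyerhoff, \emph{A lower bound for the volume of hyperbolic 3-manifolds}, Canad. J. Math. 39 (1987), 1038--1056.

\bibitem{morgan} J. W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, in The Smith Conjecture, Academic Press, 1984, 37--125.

\bibitem{schoen} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, in Seminar on Minimal Submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 111--126.

\bibitem{SW} A. Shapiro and J. H. C. Whitehead, \emph{A proof and extension of Dehn's lemma}, Bull. Amer. Math. Soc. 64 (1958), 174--178.

\bibitem{whitney} H. Whitney, \emph{The singularities of a smooth $n$-manifold in $(2n-1)$-space}, Ann. of Math. 45 (1944), 247--293.

\end{thebibliography}

\end{document}
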